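\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\MRn}{\overline{\mathbb{R}^n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newenvironment{subsec}[1]
 {\refstepcounter{equation}\par\medskip\noindent{\bf\theequation. #1}}
 {\par\medskip}

\title[Maps with identity boundary values]{An elementary proof of the
displacement theorem for quasiconformal maps with identity boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{Summary}

\begin{abstract}
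Manojlovi\'c and Vuorinen bounded the hyperbolic distance between $x$ and
$f(x)$ for a $K$-quasiconformal map $f$ of the unit ball of $\Rn$ with identity
boundary values. Their proof rests on the spherical symmetrization theorem. We
give a proof that uses finitely many reflections instead. One further step
halves their bound, for all $n\ge2$ and $K\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gr\"otzsch and Teichm\"uller, distortion theorems for
quasiconformal maps have been proved by comparing a ring domain with an extremal
one. In space the difficult step is to show that the model ring is extremal.
This note treats a distortion theorem for which that step can be done by hand.

Let $n\ge2$ and $\MRn=\Rn\cup\{\infty\}$. Given a domain $G\subset\Rn$ and
$K\ge1$, we write $Id_K(\partial G)$ for the class of $K$-quasiconformal
homeomorphisms of $\MRn$ that fix every point outside $G$. Here $K$ bounds the
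maximal dilatation, as in \cite{V}. The hyperbolic metrics of the unit ball
$B^n$ and of the half-space $H^n=\{x_n>0\}$, with densities $2/(1-|x|^2)$ and
$1/x_n$, are denoted by $\rho_{B^n}$ and $\rho_{H^n}$.

\begin{problem}
How far can a map $f\in Id_K(\partial B^n)$ move a point of $B^n$?
\end{problem}

For $n=2$ the sharp answer is due to Teichm\"uller \cite{T} and Krzy\.z
\cite{K}. Anderson and Vamanamurthy \cite{AV} treated $n\ge3$ under a symmetry
assumption on $f$. The general case is the main theorem on this problem in
Manojlovi\'c's dissertation \cite[Chapter 1, Section 7]{M}, obtained jointly
with Vuorinen \cite[Theorem 1.9]{MV}. The function $\varphi_{K,n}$ is recalled
in \ref{key}.

\begin{theorem}\label{main}
Let $a=\varphi_{1/K,n}(1/\sqrt2)^2$. Every $f\in Id_K(\partial B^n)$ satisfies
$$
\rho_{B^n}(f(x),x)\le\log\frac{1-a}{a},\qquad x\in B^n .
$$
\end{theorem}

Our aim is a simpler proof of Theorem \ref{main}. A few more lines give a
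stronger result.

\begin{theorem}\label{half}
Under the same hypotheses,
$$
\rho_{B^n}(f(x),x)\le\frac12\log\frac{1-a}{a},\qquad x\in B^n .
$$
\end{theorem}

\begin{corollary}\label{explicit}
For all $n\ge2$, $K\ge1$, $f\in Id_K(\partial B^n)$ and $x\in B^n$ we have
$|f(x)-x|\le3(K-1)$.
\end{corollary}

The corresponding bound in \cite{M,MV} is $\frac92(K-1)$.

The proof in \cite{M,MV} and the later variant of Vuorinen and Zhang \cite{VZ}
both quote, at the decisive step, the theorem that spherical symmetrization does
not increase capacity (Gehring \cite{G}; see Sarvas \cite{S} for $n$-space).
That theorem carries the difficulty. To prove it one rearranges a function on
every sphere about the origin and then controls the gradient of the result. This
is done either by an isoperimetric inequality for level sets, or by proving that
an infinite sequence of simpler rearrangements converges to the symmetrization
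\cite{S,D,BS,VS}.

We keep from \cite{M,MV} the comparison with a Teichm\"uller ring, but we do not
symmetrize. The plates of that ring lie on a line, so a test function has to be
corrected only on that line. By uniform continuity it suffices to correct it at
finitely many points, and one reflection corrects one point. No isoperimetric
inequality or convergence theorem is needed, and no extremal property of any
ring is assumed.

The reflection step is polarization, which goes back to Wolontis \cite{W} and
was developed by Baernstein and Taylor \cite{BT}, Dubinin \cite{D}, and Brock
and Solynin \cite{BS}. {\O}ksendal \cite{O} used reflections in a similar spirit
to prove projection estimates for harmonic measure. The statements of our two
lemmas are known: Lemma \ref{pol} is standard, and Lemma \ref{ext} is the
consequence of symmetrization on which \cite{M,MV} depends. What I have not
found in the literature is the point-by-point proof of Lemma \ref{ext}, and
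Theorem \ref{half}.

\section{The extremal problem of Teichm\"uller}

Put $e=(0,\dots,0,1)$ and $[te,\infty]=\{se:s\ge t\}\cup\{\infty\}$. The space
$\MRn$ is compact in the chordal metric
$$
q(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad
q(x,\infty)=\frac1{\sqrt{1+|x|^2}} .
$$
Let $\W$ be the class of continuous functions $u:\MRn\to\mathbb R$ that belong
to $W^{1,n}_{\rm loc}(\Rn)$ and have finite energy
$I(u)=\int_{\Rn}|\nabla u|^n\,dm$. The capacity of the Teichm\"uller ring is,
for $t>0$,
\begin{equation}\label{tau}
\tau_n(t)=\inf\{I(u): u\in\W,\ u\le0\text{ on }[-e,0],\
u\ge1\text{ on }[te,\infty]\}.
\end{equation}
It equals the modulus of the family of curves joining the two plates \cite{Z},
which is the definition used in \cite{M}. We call the functions in \eqref{tau}
\emph{admissible for} $\tau_n(t)$.

\begin{subsec}{The key constant.}\label{key}
The function $\tau_n$ is a decreasing homeomorphism of $(0,\infty)$. By
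reflection in a sphere, the Gr\"otzsch capacity is
$\gamma_n(s)=2^{n-1}\tau_n(s^2-1)$, and by definition
$\varphi_{K,n}(r)=1/\gamma_n^{-1}(K\gamma_n(1/r))$; see \cite[Chapter 8]{AVV}.
Thus the number $a$ is determined by
$\gamma_n(1/\sqrt a)=\gamma_n(\sqrt2)/K$, that is, by
\begin{equation}\label{aform}
\tau_n\Big(\frac{1-a}{a}\Big)=\frac{\tau_n(1)}{K}.
\end{equation}
\end{subsec}

\begin{subsec}{Polarization.}
For a unit vector $\nu$, let $\bar x=x-2(x\cdot\nu)\nu$ be the mirror image of
$x$ in the hyperplane $\nu^\perp$. We regard $\infty$ as a point of this
hyperplane. For $v\in\W$ put
$$
v^\nu(x)=
\begin{cases}
\max\{v(x),v(\bar x)\}, & x\cdot\nu\ge0,\\
\min\{v(x),v(\bar x)\}, & x\cdot\nu\le0.
\end{cases}
$$
\end{subsec}

\begin{lemma}\label{pol}
If $v\in\W$, then $v^\nu\in\W$ and $I(v^\nu)=I(v)$. If $v$ has the property
\begin{equation}\label{uc}
|v(x)-v(y)|\le\eps\quad\text{whenever}\quad q(x,y)\le\delta,
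\end{equation}
then so does $v^\nu$, with the same $\eps$ and $\delta$.
\end{lemma}

\begin{proof}
Put $\bar v(x)=v(\bar x)$, $v_1=\max\{v,\bar v\}$ and $v_2=\min\{v,\bar v\}$.
The functions $v_1,v_2\in\W$ agree on $\nu^\perp$, and $v^\nu$ is obtained by
gluing them there, so $v^\nu\in\W$. Both are invariant under the reflection, and
at almost every point their gradients are $\nabla v$ and $\nabla\bar v$ in some
order. Hence
$$
2I(v^\nu)=I(v_1)+I(v_2)=I(v)+I(\bar v)=2I(v).
$$
The reflection preserves $q$, so $v_1$ and $v_2$ satisfy \eqref{uc}. This
settles the case when $x$ and $y$ lie in the same closed half-space. If they lie
on opposite sides, then $q(x,\bar y)\le q(x,y)\le\delta$. So each of $x,\bar x$
is within $\delta$ of each of $y,\bar y$, and again
$|v^\nu(x)-v^\nu(y)|\le\eps$.
\end{proof}

\begin{lemma}\label{ext}
Suppose that $v\in\W$ satisfies
\begin{equation}\label{spheres}
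\min_{|x|=r}v(x)\le0\quad(0<r\le1),\qquad
\max_{|x|=r}v(x)\ge1\quad(1\le r<\infty).
\end{equation}
Then $I(v)\ge\tau_n(1)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/2)$ and choose $\delta>0$ so that \eqref{uc} holds. Choose
finite chordal $\delta$-nets $A$ of $[-e,0]$ and $B$ of $[e,\infty]$, containing
neither $0$ nor $\infty$. Call $z\in A$ \emph{bad} if $v(z)>0$, and $z\in B$
\emph{bad} if $v(z)<1$.

Suppose that $\nu\cdot e>0$. Passing from $v$ to $v^\nu$ only permutes the
values on each sphere $|x|=r$, so it preserves \eqref{spheres}. It lowers no
value on $B$ and raises no value on $A$, so it creates no new bad point.

Any given bad point $z$ can be removed by such a step. If $z\in B$, take $p$
with $|p|=|z|$ and $v(p)\ge1$, and let $\nu=(z-p)/|z-p|$. Then $\nu\cdot e>0$
and $\bar z=p$, so $v^\nu(z)\ge1$. If $z\in A$, take $p$ with $|p|=|z|$ and
$v(p)\le0$, and let $\nu=(p-z)/|p-z|$. Again $\nu\cdot e>0$ and $\bar z=p$, so
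$v^\nu(z)\le0$.

After finitely many steps we reach a function $w\in\W$ with no bad points. By
Lemma \ref{pol}, $I(w)=I(v)$ and $w$ satisfies \eqref{uc}. Therefore $w\le\eps$
on $[-e,0]$ and $w\ge1-\eps$ on $[e,\infty]$. Thus $(w-\eps)/(1-2\eps)$ is
admissible for $\tau_n(1)$, and
$$
I(v)=I(w)\ge(1-2\eps)^n\tau_n(1).
$$
Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\section{Quasiconformal maps with identity boundary values}

Let $g$ be a $K$-quasiconformal homeomorphism of $\MRn$ fixing $\infty$, and let
$u\in\W$. Since $|g'|^n\le K|J_g|$ almost everywhere, the chain rule and a
change of variables (see \cite[Chapter 14]{HKM}) give $u\circ g\in\W$ and
\begin{equation}\label{chain}
I(u\circ g)\le K\int_{\Rn}|\nabla u(g(x))|^n|J_g(x)|\,dm=K\,I(u).
\end{equation}

\begin{subsec}{Proof of Theorem \ref{main}.}\label{pf}
Let $\rho_{B^n}(f(x),x)=\log t$. Since also $\rho_{H^n}(te,e)=\log t$, there is
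a M\"obius map $T$ of $B^n$ onto $H^n$ with $T(x)=e$ and $T(f(x))=te$. The map
$g=T\circ f\circ T^{-1}$ belongs to $Id_K(\partial H^n)$, and
\begin{equation}\label{four}
g(-e)=-e,\qquad g(0)=0,\qquad g(e)=te,\qquad g(\infty)=\infty .
\end{equation}

Let $u$ be admissible for $\tau_n(t)$ and put $v=u\circ g$. Then $v\le0$ on the
arc $g^{-1}[-e,0]$, which joins $-e$ to $0$, and $v\ge1$ on the arc
$g^{-1}[te,\infty]$, which joins $e$ to $\infty$. Hence \eqref{spheres} holds.
By Lemma \ref{ext} and \eqref{chain},
$$
\tau_n(1)\le I(v)\le K\,I(u).
$$
Taking the infimum over $u$ gives $\tau_n(t)\ge\tau_n(1)/K$. By \eqref{aform}
this says that $t\le(1-a)/a$. \hfill$\square$
\end{subsec}

\begin{subsec}{Proof of Theorem \ref{half}.}
Keep $g$ and $t$ from \ref{pf}. As $g$ is the identity on the lower half-space
$-H^n$, there is room there for a second copy of it. The M\"obius involution
$\sigma(y)=-y/|y|^2$ interchanges $H^n$ and $-H^n$. Put
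$$
\tilde g=\sigma\circ g\circ\sigma,\qquad h(y)=t\,g(\tilde g(y)).
$$
Being a composition of quasiconformal maps, $h$ is quasiconformal. It equals
$tg$ on $H^n$ and $t\tilde g$ on $-H^n$. Its inner and outer dilatations are
therefore at most $K$ almost everywhere, so $h$ is $K$-quasiconformal. Since
$\tilde g(-e)=\sigma(te)=-e/t$, we have
$$
h(-e)=-e,\qquad h(0)=0,\qquad h(e)=t^2e,\qquad h(\infty)=\infty .
$$
The second paragraph of \ref{pf} used only $K$-quasiconformality and
\eqref{four}. Applied to $h$, it gives $t^2\le(1-a)/a$. \hfill$\square$
\end{subsec}

\begin{subsec}{Proof of Corollary \ref{explicit}.}
We may assume $K\le5/3$, because $|f(x)-x|<2$. By \cite[7.47, 7.50]{Vu},
$\varphi_{1/K,n}(r)\ge2^{1-K}K^{-K}r^K$ for $0\le r\le1$. With
$s=8^{K-1}K^{2K}$ this gives $(1-a)/a\le2s-1\le s^2$. The hyperbolic density of
$B^n$ is at least $2$, so Theorem \ref{half} yields
$$
2|f(x)-x|\le\rho_{B^n}(f(x),x)\le\log s\le(3\log2+2K)(K-1)\le6(K-1),
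$$
as claimed. \hfill$\square$
\end{subsec}

\begin{remark}
In the plane Theorem \ref{half} is close to sharp for $K$ near $1$. For $n=2$
one has $\log((1-a)/a)\le b(K-1)$ with $b=4.376\ldots$
\cite[Chapter 10]{AVV}. Hence
$$
|f(x)-x|\le\frac b4(K-1)\le1.1\,(K-1).
$$
The sharp bound for $|f(0)|$ \cite{K} is
$\mu^{-1}\big(\log\frac{\sqrt K+1}{\sqrt K-1}\big)$, where
$\mu(r)=2\pi/\gamma_2(1/r)$. It is asymptotic to $K-1$ as $K\to1$, because
$\mu^{-1}(y)\sim4e^{-y}$ as $y\to\infty$. So for $n=2$ the factor $\frac12$ in
Theorem \ref{half} cannot be replaced by a constant smaller than
$2/b=0.456\ldots$
\end{remark}

\end{document}
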